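\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newcommand\KG{{\rm KG}}

\title{On multichromatic numbers of widely colorable graphs beyond the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W(s,t)$ be the universal graph for $s$-wide colorings with $t$ colors. Its $r^{\rm th}$ multichromatic number is at least $t+2(r-1)$. Gujgiczer and Simonyi proved that this bound is attained for $r\le s$. They asked for the first $r$ at which it is not, and in particular whether this is $s+1$. We show that for every $s\ge 4$ and \emph{every} $r$ one has $\chi_r(W(s,t))=t+2(r-1)$ once $t$ is large; $t\ge C_0r^3\log^2r$ suffices for $r\ge2$. For large width the range of equality is almost linear in $t$: for fixed $s$ and large $t$, the first $r$ at which equality fails lies between $t^{1-O(\log s/s)}$ and $2t^{1-1/(3s-2)}$.
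\end{abstract}

\section{Introduction}

In an $s$-wide coloring of a graph, no walk of length $2s-1$ may join two vertices of the same color. For $s=1$ this is an ordinary proper coloring, and the requirement gets stronger as $s$ grows. The study of such colorings goes back to Gy\'arf\'as, Jensen and Stiebitz \cite{GyJS}.

Wide colorability can be described by homomorphisms. For $t\ge2$ write $[t]=\{1,\dots,t\}$ and define the graph $W(s,t)$ by
$$V(W(s,t))=\{v\in\{0,1,\dots,s\}^t:\ \exists!\, i\ v_i=0,\ \exists j\ v_j=1\},$$
$$E(W(s,t))=\{\{u,v\}:\ \forall i\ |u_i-v_i|=1\ {\rm or}\ u_i=v_i=s\}.$$
As usual, $F\to G$ means that $F$ has a homomorphism to $G$.

\begin{prop}\label{prop:univ}{\rm (\cite{BS,GyJS,ST})}
The graphs having an $s$-wide coloring with $t$ colors are exactly those with $G\to W(s,t)$. Moreover, $\chi(W(s,t))=t$.
\end{prop}

The multichromatic number $\chi_r(G)$ is the least number of independent sets, repetitions allowed, that cover each vertex of $G$ at least $r$ times. Equivalently, it is the least $n$ for which $G$ maps to the Kneser graph $\KG(n,r)$. Lov\'asz \cite{Lov} proved that $\chi(\KG(n,r))=n-2r+2$, and this gives
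\begin{equation}\label{eq:lower}
\chi_r(W(s,t))\ge t+2(r-1).
\end{equation}
Tardif \cite{Tar} noted this bound in his work on Hedetniemi's conjecture and asked if it is sharp for $r=s=3$. The answer was given in \cite{GS}.

\medskip\noindent
{\bf Theorem} (Gujgiczer and Simonyi \cite{GS}). {\it If $r\le s$, then}
$$\chi_r(W(s,t))=t+2(r-1).$$

They also showed that for $t\ge3$ the inequality (\ref{eq:lower}) is strict when $r$ is large. Let $r_0(s,t)$ denote the least $r$ for which it is strict. It then stays strict for all larger $r$, because $\KG(n,r)\to\KG(n-2,r-1)$ by a result of Stahl \cite{Stahl}. Finding $r_0(s,t)$ is posed as an open problem in \cite{GS}, together with the question whether it is simply $s+1$. The case $t=3$ is easy, since $W(s,3)$ is an odd cycle (see Remark~2). For general $t$ we know of no earlier improvement on the bound $r_0(s,t)\ge s+1$.

Our main result says that, when there are many colors, width $4$ is enough for any prescribed $r$.

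\begin{thm}\label{thm:main}
Let $s\ge4$ and $r\ge2$. If
$t\ge\lceil\log_3(2r)\rceil\cdot\lceil1200\,r^3\ln(4t)\rceil$, then
$$\chi_r(W(s,t))=t+2(r-1).$$
In particular, this holds whenever $t\ge C_0r^3\log^2r$, where $C_0$ is an absolute constant.
\end{thm}

Thus $r_0(s,t)\ge t^{1/3-o(1)}$ for every fixed $s\ge4$. Our second result shows that the exponent tends to $1$ as the width grows, and it determines the speed of this convergence up to a factor $O(\log s)$.

\begin{thm}\label{thm:growth}
There is an absolute constant $C_1$ such that for every fixed $s\ge4$ and all sufficiently large $t$,
$$t^{\,1-C_1\frac{\log s}{s}}\le r_0(s,t)\le 2\,t^{\,1-\frac1{3s-2}}.$$
\end{thm}

The new part here is the lower bound. The upper bound is a short calculation from an inequality in \cite{GS}. Our method does not reach the widths $s=2$ and $s=3$.

The general shape of our colorings comes from \cite{GS}: each of the $t$ coordinates supplies one independent set, and $r-1$ further pairs of colors go to the vertices that are covered too few times. Our contribution is to enlarge the first $t$ independent sets so that distances among the poorly covered vertices become much longer. The idea of spending spare coordinates to sharpen a coarse signal was suggested by the purification gates of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM}. The probabilistic lemmas we need are variants of known techniques. We name their sources where they occur and prove them in full.

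Section~\ref{sect:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sect:growth} we refine the construction to prove Theorem~\ref{thm:growth}, and we end with the questions that remain open.

\section{Proof of the main result}\label{sect:main}

We write $W=W(s,t)$. For $i\in[t]$ and $0\le j\le s-1$ put
$$E_j(i)=\{v\in V(W):\ v_i\le j\ {\rm and}\ v_i\equiv j\ ({\rm mod}\ 2)\}.$$
Three facts follow directly from the definition of adjacency. Each $E_j(i)$ is independent. For $j\le s-2$, all neighbors of vertices of $E_j(i)$ lie in $E_{j+1}(i)$. Finally, for each $i$, every odd cycle of $W$ has a vertex $v$ with $v_i=s$, since otherwise the parity of $v_i$ would alternate around it.

The first lemma describes how the $2(r-1)$ additional colors will be used.

\begin{lemma}\label{lem:trans}
Let $J_1,\dots,J_t$ be independent sets of $W$ and let $f(v)=\{p: v\in J_p\}$. Let $H$ be an induced subgraph containing every vertex with $|f(v)|<r$. Suppose that each of the sets $X_1,\dots,X_{r-1}\subseteq V(H)$ meets all odd cycles of $H$, and that each $v\in V(H)$ lies in at most $|f(v)|-1$ of them. Then $\chi_r(W)=t+2(r-1)$.
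\end{lemma}

\begin{proof}
Give $v$ the colors in $f(v)$, and color each bipartite graph $H-X_c$ with two new colors of its own. A vertex outside $H$ has at least $r$ colors already. A vertex of $H$ gets at least $|f(v)|+(r-1)-(|f(v)|-1)=r$ colors. The reverse inequality is (\ref{eq:lower}).
\end{proof}

The next observation drives the whole construction.

\begin{lemma}\label{lem:gate}
Let $0\le h\le s-3$, let $p\in[t]$, and let $T$ be any independent set of $W$. There is an independent set $J\supseteq E_h(p)$ that contains at least one of any two vertices of $T$ joined by a walk of length $3$.
\end{lemma}

\begin{proof}
Take $J=E_h(p)\cup(T\setminus E_{h+1}(p))$. It is independent because all neighbors of $E_h(p)$ are in $E_{h+1}(p)$. If both ends of a walk of length $3$ were in $T\setminus J\subseteq E_{h+1}(p)$, then its middle edge would lie in the independent set $E_{h+2}(p)$.
\end{proof}

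We will use Lemma~\ref{lem:gate} to prevent a distance function from increasing in three consecutive steps. This roughly triples distances. Throughout the paper we set
$$D_j=3^j+2\qquad{\rm and}\qquad n=\lceil\log_3(2r)\rceil,$$
so that $D_0=3$, $D_{j+1}=3D_j-4$ and $D_n>2r$.

\begin{lemma}\label{lem:slow}
A sequence of integers that goes from $0$ to $D_j$ by steps $\pm1$, and never increases three times in a row, has at least $D_{j+1}$ steps.
\end{lemma}

\begin{proof}
If there are $y$ decreasing steps, then there are $D_j+y$ increasing ones, and $D_j+y\le2(y+1)$. Hence $y\ge D_j-2$, and the number of steps is $D_j+2y\ge3D_j-4$.
\end{proof}

Each application of Lemma~\ref{lem:gate} uses up a coordinate $p$, while there will be one distance function for every coordinate. We therefore need a small family of sets $T$ that serves all coordinates at once. It is obtained from random linear orders, in the manner of Spencer's scrambling families \cite{Spe} and Linial's color reduction \cite{Lin}.

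\begin{lemma}\label{lem:cover}
Let $r\ge2$, $M=\lceil1200\,r^3\ln(4t)\rceil$ and $|\Omega|=3t$. Suppose that each vertex $v$ of a graph $F$ is assigned two disjoint sets $P(v),Q(v)\subseteq\Omega$ with $P(v)\ne\emptyset$ and $|Q(v)|\le4r-4$, and that $P(u)\subseteq Q(v)$ whenever $u$ and $v$ are adjacent. Then $F$ has independent sets $T_1,\dots,T_M$ such that any two vertices $u,v$ with $P(u)\not\subseteq Q(v)$ lie together in at least $2r$ of them.
\end{lemma}

\begin{proof}
For a linear order $\prec$ of $\Omega$, let $T_\prec$ consist of those $v$ for which some element of $P(v)$ precedes all elements of $Q(v)$. This set is independent: the witnesses $\alpha\in P(u)\subseteq Q(v)$ and $\beta\in P(v)\subseteq Q(u)$ of two adjacent vertices would satisfy $\alpha\prec\beta\prec\alpha$.

Consider the triples $(\alpha,\beta,Q)$ where $\alpha,\beta\in\Omega$ may be equal, $Q\subseteq\Omega$ and $|Q|\le8r-8$. There are at most $(4t)^{8r}$ of them. Say that $\prec$ \emph{suits} the triple if $\alpha\preceq\beta$ and $\beta$ precedes every element of $Q\setminus\{\alpha,\beta\}$. A uniformly random order does so with probability at least $1/(64r^2)$. If $\xi$ counts the suitable ones among $M$ independent random orders, then
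$$\Pr(\xi<2r)\le4^r\,{\mathbb E}\,2^{-\xi}\le4^r\Bigl(1-\frac1{128r^2}\Bigr)^M\le4^r(4t)^{-9r}<(4t)^{-8r}.$$
So we can fix $M$ orders such that every triple is suited by at least $2r$ of them. We take the corresponding sets $T_\prec$.

Given $u,v$ as in the statement, choose $\alpha\in P(u)\setminus Q(v)$ and $\beta\in P(v)$, and let $Q=Q(u)\cup Q(v)$. If $\prec$ suits this triple, then $u\in T_\prec$ because $\alpha\notin Q(u)$, and $v\in T_\prec$ because $\alpha,\beta\notin Q(v)$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Since $t\ge nM$, we can fix disjoint sets $\Pi_0,\dots,\Pi_{n-1}\subseteq[t]$ of size $M$. Let $A(v)=\{i:v_i=1\}$, which is never empty, and let $H_0$ be the subgraph of $W$ induced by the vertices with $|A(v)|<r$. We construct independent sets $J_p\supseteq E_1(p)$ and induced subgraphs $H_0\supseteq H_1\supseteq\dots\supseteq H_n$ with the following property.
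\begin{itemize}
\item[$(*_j)$] For every $i$, each path of $H_j$ from a vertex with $i^{\rm th}$ coordinate $0$ to a vertex with $i^{\rm th}$ coordinate $3$ has length at least $D_j$.
\end{itemize}
Property $(*_0)$ is clear. Assume $(*_j)$, and let $d_i(v)\le\infty$ be the distance in $H_j$ from $v$ to the set $\{w\in V(H_j):w_i=0\}$. If $d_i(v)<D_j$, then the $i^{\rm th}$ coordinate stays in $\{0,1,2\}$ along a shortest path, so $v_i\le2$ and $v_i\equiv d_i(v)$ (mod $2$). Consequently:
\begin{itemize}
\item[(a)] if $d_i(v)<D_j$ and $d_i(v)$ is odd, then $i\in A(v)$;
\item[(b)] if $uv$ is an edge of $H_j$ and $d_i(u)<D_j$, then $d_i(v)=d_i(u)\pm1$.
\end{itemize}

Let $j<n$. For $v\in V(H_j)$ define two subsets of $\Omega=[t]\times{\mathbb Z}_3$, reading the second entries modulo $3$:
$$P(v)=\{(i,d_i(v)):\ d_i(v)\le D_j-3\},$$
$$Q(v)=\{(i,d_i(v)\pm1):\ d_i(v)\le D_j-2\}.$$
They are disjoint, and $P(v)$ contains $(i,0)$ for the $i$ with $v_i=0$. By (b), adjacent vertices satisfy $P(u)\subseteq Q(v)$. If $v$ has a neighbor $u$ in $H_j$, then by (a) and (b) every $i$ with $d_i(v)\le D_j-2$ belongs to $A(u)\cup A(v)$. If $v$ is isolated in $H_j$, there is only one such $i$. In both cases $|Q(v)|\le4r-4$.

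Lemma~\ref{lem:cover} now provides independent sets $T_p$ of $H_j$, which we index by $p\in\Pi_j$. They are independent in $W$ too, as $H_j$ is induced. Let $J_p$ be obtained from $T_p$ by Lemma~\ref{lem:gate} with $h=1$; this is where $s\ge4$ is needed. Form $H_{j+1}$ from $H_j$ by deleting all vertices that lie in $J_p$ for at least $r$ indices $p\in\Pi_j$.

Suppose that a path of length $3$ in $H_{j+1}$ leads from $u$ to $v$, and that $d_i(v)=d_i(u)+3\le D_j$. (The distances are still those of $H_j$.) Then $(i,d_i(u))\in P(u)\setminus Q(v)$, so $u,v\in T_p$ for at least $2r$ indices $p\in\Pi_j$. For each of these, $J_p$ contains $u$ or $v$. Hence one of the two vertices was deleted, a contradiction.

Now take a path of $H_{j+1}$ as in $(*_{j+1})$. Along it, $d_i$ starts at $0$ and, by $(*_j)$, reaches $D_j$. By (b) and the previous paragraph, Lemma~\ref{lem:slow} applies to its values up to the first occurrence of $D_j$. This proves $(*_{j+1})$.

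\medskip
For the remaining $p\in[t]$ put $J_p=E_1(p)$. We apply Lemma~\ref{lem:trans} to $H=H_n$. We have $f(v)\supseteq A(v)$ for all $v$, and by construction $|f(v)|\ge r$ outside $H$. With $d_i$ now measured in $H$, let
$$X_c=\{v\in V(H):\ d_i(v)=2c+1\ {\rm for\ some}\ i\},\qquad c\in[r-1].$$
Note that $2c+1<D_n$.

Let $C$ be an odd cycle of $H$. Pick a vertex $w$ of $C$ and the $i$ with $w_i=0$. Some vertex $v$ of $C$ has $v_i=s$, and therefore $d_i(v)\ge D_n$. So $d_i$ takes the value $2c+1$ on $C$, that is, $C$ meets $X_c$.

It remains to count the sets $X_c$ containing a given $v\in V(H)$. Different values of $c$ require different indices $i$, and these lie in $A(v)$ by (a). If $v$ has a neighbor $u$ in $H$, then the $i$ with $u_i=0$ is a further element of $A(v)$, as it has $d_i(v)=1$. If $v$ is isolated in $H$, it lies in no $X_c$. Either way $v$ lies in at most $|A(v)|-1\le|f(v)|-1$ of the sets, and Lemma~\ref{lem:trans} gives the theorem.
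\hfill$\Box$

\medskip\noindent
{\it Remark 1.} By Proposition~\ref{prop:univ} and Lov\'asz's theorem, the formula of Theorem~\ref{thm:main} holds for every $t$-chromatic graph with a $4$-wide $t$-coloring. An example is the graph obtained from $K_2$ by taking the $10$-level generalized Mycielskian $t-2$ times; see \cite[Section 3]{GS}. \hfill$\Diamond$

\medskip\noindent
{\it Remark 2.} Some lower bound on $t$ is necessary. We have $W(s,3)\cong C_{6s-3}$ (see \cite{GS}) and $\chi_r(C_{2b+1})=2r+\lceil r/b\rceil$ (see \cite{Stahl}), so $r_0(s,3)=3s-1$. Thus for $s\ge4$ and $r\ge3s-1$, the bound (\ref{eq:lower}) is strict at $t=3$ and sharp for all large $t$. \hfill$\Diamond$

\section{On the growth of the threshold $r_0(s,t)$}\label{sect:growth}

We begin with the upper bound in Theorem~\ref{thm:growth}.

\begin{prop}\label{prop:upper}
If $t>2^{3s-2}$ and equality holds in {\rm(\ref{eq:lower})}, then
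$$r\le\frac{t-2}{t^{1/(3s-2)}-2}.$$
\end{prop}

\begin{proof}
Let $y_t$ be the fractional chromatic number of $W(s,t)$, so $y_2=2$. From Tardif's formula for generalized Mycielskians \cite{TarCone}, it is derived in \cite[Section 3]{GS} that
$$y_{t+1}\ge y_t+\frac1{\sum_{i=0}^{3s-3}(y_t-1)^i}.$$
The sum is at most $y_t^{3s-3}$ by the binomial theorem. Hence $y_{t+1}^{3s-2}\ge y_t^{3s-2}+1$, and so $y_t^{3s-2}\ge t$. The claim follows from $ry_t\le\chi_r(W(s,t))=t+2r-2$.
\end{proof}

The lower bound will come from the following statement.

\begin{thm}\label{thm:linear}
Let $m\ge5$ be an integer and let $s\ge34m\lceil\log_2m\rceil$. If $t$ is sufficiently large in terms of $m$, then
$$\chi_r(W(s,t))=t+2(r-1)\quad\hbox{for all}\ r\le t^{1-4/m}.$$
\end{thm}

In Section~\ref{sect:main} every coordinate contributed to every set $X_c$. Now, near a given vertex, each $X_c$ will involve few coordinates on average. Lemma~\ref{lem:gate} will be applied on behalf of a coordinate a number of times proportional to the number of sets $X_c$ that involve it.

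From here on $m$ is fixed, $q=t^{1/m}$, $2\le r\le t/q^4$, and $t$ is large in terms of $m$. (The case $r=1$ is in Proposition~\ref{prop:univ}.) In the proof of Theorem~\ref{thm:linear}, implied constants may depend on $m$. The coordinates involved in $X_c$ are selected by nested random samples, as in the work of Thorup and Zwick \cite{TZ}.

\begin{lemma}\label{lem:sample}
There are chains $[t]=S_c^0\supseteq S_c^1\supseteq\dots\supseteq S_c^{2m}=\emptyset$, $c\in[r-1]$, with the following property. For each $0\le a<2m$ and each $Y\subseteq[t]$ with $|Y|\le2r$, at most $3qr\ln t$ pairs $(c,i)$ satisfy both $i\in Y\cap S_c^a$ and $Y\cap S_c^{a+1}=\emptyset$.
\end{lemma}

\begin{proof}
Keep each element of $S_c^a$ in $S_c^{a+1}$ with probability $1/q$, all choices being independent. The probability that some $S_c^{2m}$ is nonempty is at most $rt\,q^{-2m}\le q^{-4}$.

Fix $a$ and $Y$, and let $\xi_c$ count the pairs in question with first entry $c$. Given $|Y\cap S_c^a|=y$, the expectation of $e^{\xi_c/q}$ is at most $1+e^{y/q}(1-1/q)^y\le2$. The $\xi_c$ are independent, so Markov's inequality gives $\Pr(\sum_c\xi_c>3qr\ln t)\le2^rt^{-3r}$. There are at most $t^{2r}$ nonempty sets $Y$. The total probability of failure is therefore at most $q^{-4}+2m(2/t)^r<1$.
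\end{proof}

The next two lemmas will let nearby vertices share out the coordinates $p$ without conflict. The method is to give names to most contenders through a random bipartite graph and then repeat with the rest. It is known from distributed renaming; see Chlebus and Kowalski \cite{CK}.

\begin{lemma}\label{lem:hash}
Let $K\ge K'>0$ and $b\ge0$ be real numbers. Let $\Omega$ and $N$ be sets of size at most $t^2$, with $|N|\ge80\frac K{K'}(K+b)\log_2t$. There are sets $\Gamma(\tau)\subseteq N$, $\tau\in\Omega$, such that
$$\Phi(R,B)=\Bigl\{\tau\in R:\ \Gamma(\tau)\subseteq B\cup\bigcup_{\sigma\in R\setminus\{\tau\}}\Gamma(\sigma)\Bigr\}$$
has fewer than $K'$ elements whenever $R\subseteq\Omega$, $B\subseteq N$, $|R|\le K$ and $|B|\le b$.
\end{lemma}

\begin{proof}
Form each $\Gamma(\tau)$ by $\delta=\lceil4(K+b)(\log_2t)/K'\rceil$ independent uniform draws from $N$. Fix $R$, $B$ and $F\subseteq R$ with $|F|\ge K'$. There are at most $(2t^2+1)^K(t^2+1)^b\le t^{3(K+b)}$ such choices.

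Reveal the draws of $R\setminus F$ first, and then those of $F$ one by one. Call a draw of $F$ \emph{old} if its value lies in $B$ or has been drawn before. Whatever the earlier draws were, this has probability at most $(b+\delta K)/|N|\le1/16$. If $F\subseteq\Phi(R,B)$, then each draw of $F$ that is not old is repeated by a later draw of $F$, which is old. The draws that are not old have distinct values, so at least half of the draws of $F$ are old. The probability of this is at most
$$2^{\delta|F|}16^{-\delta|F|/2}=2^{-\delta|F|}\le t^{-4(K+b)}.$$
A union bound finishes the proof.
\end{proof}

\begin{defi}
Let $G$ be a graph and $\Omega$ a set. A \emph{$K$-system of depth $L$} in $\Omega$ consists of sets $I_\ell(v)\subseteq\Omega$ of size at most $K$, for $v\in V(G)$ and $0\le\ell\le L$, such that $I_\ell(u)\subseteq I_{\ell+1}(v)$ whenever $\ell<L$ and $u,v$ are equal or adjacent.
\end{defi}

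\begin{lemma}\label{lem:names}
Let $\nu\ge1$, $b\ge0$ and $K_0\ge\dots\ge K_\nu>0$ with $K_\nu\le1$. Let $\Omega$ and $N$ be sets of size at most $t^2$, with
$$|N|\ge\nu\Bigl\lceil80\log_2t\cdot\max_{1\le j\le\nu}\frac{K_{j-1}}{K_j}(K_{j-1}+b)\Bigr\rceil.$$
On a graph $G$, let $I$ be a $K_0$-system in $\Omega$ and $B$ a $b$-system in $N$, both of depth $7\nu$. Then there are elements $g(v,\tau)\in N$, for $v\in V(G)$ and $\tau\in I_0(v)$, such that whenever $u$ and $v$ are at distance at most $7$,
\begin{equation}\label{eq:names}
g(v,\tau)\notin B_0(u)\quad\hbox{and}\quad g(v,\tau)\ne g(u,\sigma)\ \hbox{for all}\ \sigma\in I_0(u)\setminus\{\tau\}.
\end{equation}
\end{lemma}

\begin{proof}
Take disjoint sets $N_1,\dots,N_\nu\subseteq N$ of size $\lfloor|N|/\nu\rfloor$. Let $\Gamma_j$ and $\Phi_j$ be given by Lemma~\ref{lem:hash} for $N_j$ and the numbers $K_{j-1},K_j,b$. Put
$$R^0_\ell(v)=I_\ell(v),\qquad R^j_\ell(v)=\Phi_j\bigl(R^{j-1}_\ell(v),\,B_\ell(v)\cap N_j\bigr).$$
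Since $\Phi_j$ is monotone in both arguments, $R^j$ is a $K_j$-system of depth $7\nu$ by induction. The sets $R_\ell^\nu(v)$ have fewer than $K_\nu\le1$ elements, so they are empty.

For $\tau\in I_0(v)$, let $j$ be the least index with $\tau\notin R^j_{7j}(v)$. Then $j\ge1$ and $\tau\in R^{j-1}_{7(j-1)}(v)\subseteq R^{j-1}_{7j}(v)$. By the definition of $\Phi_j$, some element of $\Gamma_j(\tau)$ lies outside $B_{7j}(v)$ and outside $\Gamma_j(\sigma)$ for all $\sigma\in R^{j-1}_{7j}(v)\setminus\{\tau\}$. Let $g(v,\tau)$ be such an element.

Let $u$ be at distance at most $7$ from $v$. The first part of (\ref{eq:names}) holds since $B_0(u)\subseteq B_{7j}(v)$. Suppose that $g(u,\sigma)=g(v,\tau)$. This element is in $N_j$, so the same index $j$ was chosen for $(u,\sigma)$. Then $g(v,\tau)\in\Gamma_j(\sigma)$ and $\sigma\in R^{j-1}_{7(j-1)}(u)\subseteq R^{j-1}_{7j}(v)$, which forces $\sigma=\tau$.
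\end{proof}

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:linear}.}
Put $k=\lceil\log_2m\rceil\ge3$ and
$$\rho_a=1+a(14k+4)\quad(0\le a\le2m),\qquad\rho=\rho_{2m},\qquad h=28mk+16m.$$
All $\rho_a$ are odd, $h$ is even, and $\rho+7m\le h\le s-3$. We will choose independent sets $J_p\supseteq E_h(p)$ and apply Lemma~\ref{lem:trans}.

This time let $A(v)=\{i:v\in E_h(i)\}$. It contains the $i$ with $v_i=0$, and we will have $A(v)\subseteq f(v)$. Let $H$ be induced by the vertices with $|A(v)|<r$. The isolated vertices of $H$ will be put into no $X_c$, so we work in the graph $G$ obtained from $H$ by deleting them. Write $Y_\ell(v)=\{i:v_i\le\ell\}$. If $uv$ is an edge of $G$, then $Y_h(v)\subseteq A(u)\cup A(v)$. Hence
\begin{equation}\label{eq:sparse}
|Y_h(v)|\le2r\quad\hbox{for all}\ v\in V(G).
\end{equation}

\medskip\noindent
{\it Step 1: Tasks.}
A \emph{task} is a triple $(a,c,i)$ with $0\le a<2m$, $c\in[r-1]$ and $i\in[t]$. There are at most $t^2$ tasks. For $v\in V(G)$ and $0\le\ell\le7k$, let
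$$I_\ell(v)=\{(a,c,i):\ i\in S_c^a\cap Y_{\rho_a+3+\ell}(v),\ \ S_c^{a+1}\cap Y_{\rho_{a+1}-\ell}(v)=\emptyset\},$$
with the chains of Lemma~\ref{lem:sample}. Coordinates change by at most $1$ along an edge, so $I_\ell(u)\subseteq I_{\ell+1}(v)$ for $\ell<7k$ and $u,v$ equal or adjacent.

Fix $a$ and let $Y=Y_{\rho_a+3+7k}(v)$. As $\rho_a+3+7k\le\rho_{a+1}-7k$, each $(a,c,i)\in I_\ell(v)$ satisfies $i\in Y\cap S_c^a$ and $Y\cap S_c^{a+1}=\emptyset$. By (\ref{eq:sparse}) and Lemma~\ref{lem:sample}, $I$ is therefore a $K$-system with $K=6mqr\ln t$.

\medskip\noindent
{\it Step 2: Assigning colors to tasks.}
Fix a family $\mathcal B$ of $\lfloor t/(6n)\rfloor$ disjoint subsets of $[t]$ of size $6n$, called \emph{blocks}. Label the elements of each block by the pairs $(j,z)$ with $0\le j<n$ and $z\in{\mathbb Z}_3$, using every label twice. We assign blocks to tasks by two applications of Lemma~\ref{lem:names}.

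First apply it to $I$ with $\nu=k$, $b=0$ and $K_j=Kq^{1-2^j}$. Here $K_{j-1}^2/K_j=Kq$ and $K_k\le Kq/t\le1$. We get a function $g_1$ with values in a set $N$ of size
$$|N|=k\lceil80Kq\log_2t\rceil=O(q^2r\log^2t).$$
In particular, $2r\le|N|\le t$.

Next apply it with $N$ in the role of $\Omega$ and $\mathcal B$ in the role of $N$, taking $\nu=m$, $b=2r$ and $K_j=|N|q^{-j}$. All sets of the first system are taken to be $N$. For the second, let $B_\ell(v)$ be the set of blocks meeting $Y_{\rho+\ell}(v)$, where $0\le\ell\le7m$. This is a $2r$-system by (\ref{eq:sparse}). The number of blocks required is at most
$$m\lceil160q|N|\log_2t\rceil=O(q^3r\log^3t)=O(tq^{-1}\log^3t),$$
which is less than $|\mathcal B|$ because $n=O(\log t)$. Call the resulting function $g_2$.

The blocks $g(v,\tau)=g_2(v,g_1(v,\tau))$, $\tau\in I_0(v)$, then satisfy (\ref{eq:names}). Say that a color $p\in[t]$ \emph{serves $(a,i)$ at $u$} if $p\in g(v,(a,c,i))$ for some vertex $v$ at distance at most $3$ from $u$ in $G$ and some $c$ with $(a,c,i)\in I_0(v)$. By (\ref{eq:names}) we have:
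\begin{itemize}
\item[(i)] if $p$ serves $(a,i)$ at $u$ and $(a',i')$ at $u'$, where $u$ and $u'$ are equal or adjacent, then $(a,i)=(a',i')$;
\item[(ii)] if $p$ serves some pair at $u$, then $u_p>\rho$.
\end{itemize}

\medskip\noindent
{\it Step 3: Increasing the distances.}
For $0\le a<2m$ and $i\in[t]$, let $Z_0(a,i)$ be the subgraph of $G$ induced by the vertices with $\rho_a\le v_i\le\rho_a+3$. Its \emph{bottom} vertices are those with $v_i=\rho_a$, and its \emph{top} vertices are those with $v_i=\rho_a+3$. Define the weight
$$w_{a,i}(v)=|\{c:\ (a,c,i)\in I_0(v)\}|.$$
For all pairs $(a,i)$ simultaneously, we construct induced subgraphs $Z_0(a,i)\supseteq\dots\supseteq Z_n(a,i)$ such that every path from bottom to top in $Z_j(a,i)$ has length at least $D_j$. For $j=0$ this holds.

Suppose that the graphs $Z_j(a,i)$ are given, $j<n$. Let $d_{a,i}$ be the distance in $Z_j(a,i)$ from its set of bottom vertices. Where it is finite, $d_{a,i}(v)$ has the parity of $v_i-\rho_a$, so it changes by exactly $1$ along edges. For a color $p$ with label $(j,z)$, let $T_p$ be the set of those $u$ for which there is a pair $(a,i)$ such that $p$ serves $(a,i)$ at $u$, the vertex $u$ is in $Z_j(a,i)$, and $d_{a,i}(u)$ is finite and congruent to $z$ modulo $3$.

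Two adjacent vertices of $T_p$ would have the same pair $(a,i)$ by (i), and their values of $d_{a,i}$ would differ by $1$, which is impossible. So $T_p$ is independent, and Lemma~\ref{lem:gate} turns it into a set $J_p\supseteq E_h(p)$. To obtain $Z_{j+1}(a,i)$, delete from $Z_j(a,i)$ every vertex $u$ that lies in $J_p$ for at least $w_{a,i}(u)$ colors $p$ which serve $(a,i)$ at $u$ and have a label with first entry $j$.

Suppose that $u$ and $v$ are joined by a path of length $3$ in $Z_{j+1}(a,i)$, and that $d_{a,i}(v)=d_{a,i}(u)+3<\infty$. Let $z$ be the common residue of these two distances. Let $x\in\{u,v\}$ be a vertex of maximum weight, and put $w=w_{a,i}(x)$. The $w$ blocks $g(x,(a,c,i))$ are distinct by (\ref{eq:names}), so they contain $2w$ colors with label $(j,z)$. Each such color $p$ serves $(a,i)$ at both $u$ and $v$. Thus $u,v\in T_p$, and $J_p$ contains one of them. It follows that $u$ or $v$ lies in at least $w$ of these sets $J_p$ and was deleted, a contradiction.

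Along a path from bottom to top in $Z_{j+1}(a,i)$, the function $d_{a,i}$ therefore goes from $0$ to at least $D_j$ without three consecutive increases. By Lemma~\ref{lem:slow} the path has length at least $D_{j+1}$. This completes the construction. For the colors outside all blocks we put $J_p=E_h(p)$.

\medskip\noindent
{\it Step 4: The sets $X_c$.}
Now let $d_{a,i}$ be measured in $Z_n(a,i)$. Put a vertex $v$ of $G$ into $X_c$ if there is a pair $(a,i)$ with $(a,c,i)\in I_0(v)$ for which one of the following holds:
\begin{itemize}
\item[(A)] $v$ is in $Z_0(a,i)$ but not in $Z_n(a,i)$;
\item[(B)] $v$ is in $Z_n(a,i)$ and $d_{a,i}(v)=2c-1$.
\end{itemize}

Let $C$ be an odd cycle of $H$, and hence of $G$, and let $c\in[r-1]$. Take the largest $a$ such that $S_c^a\cap Y_{\rho_a}(u)\ne\emptyset$ for some vertex $u$ of $C$, and let $i$ be in this intersection. The value $a=0$ qualifies and $a=2m$ does not, so $a$ exists and $a<2m$. The cycle has a vertex with $i^{\rm th}$ coordinate at most $\rho_a$ and one with $i^{\rm th}$ coordinate $s$. It therefore contains a path from bottom to top in $Z_0(a,i)$.

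Either this path has a vertex satisfying (A), or it lies in $Z_n(a,i)$. In the second case $d_{a,i}$ runs along it from $0$ to at least $D_n>2c-1$, so it has a vertex satisfying (B). In both cases the vertex $v$ we found has $i\in S_c^a\cap Y_{\rho_a+3}(v)$, and $S_c^{a+1}\cap Y_{\rho_{a+1}}(v)=\emptyset$ by the maximality of $a$. So $(a,c,i)\in I_0(v)$ and $v\in X_c$.

Finally, we count the sets $X_c$ that contain a given vertex $v$. A pair $(a,i)$ satisfying (A) accounts for at most $w_{a,i}(v)$ values of $c$. By the deletion rule, $f(v)$ contains at least that many colors serving $(a,i)$ at $v$. By (i) these colors are different for different pairs, and by (ii) they all have $v_p>\rho$.

A pair $(a,i)$ satisfying (B) accounts for at most one value of $c$. As $\rho_a$ and $d_{a,i}(v)$ are odd, $v_i$ is even and $2\le v_i\le\rho$, so $i\in f(v)$. Different pairs of this kind have different $i$, because $v_i$ determines $a$.

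We have thus matched the sets $X_c$ containing $v$ with distinct colors $p\in f(v)$, all with $v_p>0$. The color $p$ with $v_p=0$ is in $f(v)$ as well. Hence $v$ lies in at most $|f(v)|-1$ of the sets, and Lemma~\ref{lem:trans} applies.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:growth}.}
The upper bound follows from Proposition~\ref{prop:upper}. For $s\ge510$, apply Theorem~\ref{thm:linear} with the largest $m$ such that $34m\lceil\log_2m\rceil\le s$. Then $m\ge5$ and $4/m=O(\log s/s)$, which gives the lower bound. For $s<510$ the lower bound is trivial if $C_1$ is large enough.
\hfill$\Box$

\medskip
Two questions remain. The first is whether $r_0(2,t)$ and $r_0(3,t)$ also tend to infinity with $t$. Our proof of Theorem~\ref{thm:main} needs $h\ge1$ to bound the sets $Q(v)$, and it needs $s\ge h+3$ for Lemma~\ref{lem:gate}, so it stops at $s=4$. The second is whether the factor $\log s$ can be removed from Theorem~\ref{thm:growth}. In our argument it comes only from the $k$ rounds in the first application of Lemma~\ref{lem:names}.

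\begin{thebibliography}{99}

\bibitem{BS} S. Baum, M. Stiebitz, Coloring of graphs without short odd paths between vertices of the same color class, manuscript, 2005.

\bibitem{CK} B. S. Chlebus, D. R. Kowalski, Asynchronous exclusive selection, in: {\it Proc. 27th ACM Symposium on Principles of Distributed Computing}, 2008.

\bibitem{DFHM} A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos, Pure-Circuit: strong inapproximability for PPAD, in: {\it Proc. 63rd IEEE Symposium on Foundations of Computer Science}, 2022.

\bibitem{GS} A. Gujgiczer, G. Simonyi, On multichromatic numbers of widely colorable graphs, {\it J. Graph Theory} 100 (2022), 346--361; arXiv:2102.03120.

\bibitem{GyJS} A. Gy\'arf\'as, T. Jensen, M. Stiebitz, On graphs with strongly independent color-classes, {\it J. Graph Theory} 46 (2004), 1--14.

\bibitem{Lin} N. Linial, Locality in distributed graph algorithms, {\it SIAM J. Comput.} 21 (1992), 193--201.

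\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\it J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{ST} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, {\it Combinatorica} 26 (2006), 587--626.

\bibitem{Spe} J. Spencer, Minimal scrambling sets of simple orders, {\it Acta Math. Acad. Sci. Hungar.} 22 (1971), 349--353.

\bibitem{Stahl} S. Stahl, $n$-tuple colorings and associated graphs, {\it J. Combin. Theory Ser. B} 20 (1976), 185--203.

\bibitem{TarCone} C. Tardif, Fractional chromatic numbers of cones over graphs, {\it J. Graph Theory} 38 (2001), 87--94.

\bibitem{Tar} C. Tardif, The chromatic number of the product of 14-chromatic graphs can be 13, {\it Combinatorica} 42 (2022), 301--308.

\bibitem{TZ} M. Thorup, U. Zwick, Approximate distance oracles, {\it J. ACM} 52 (2005), 1--24.

\end{thebibliography}

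\end{document}
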